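# Common-Clock Digital Qubit Control with Superpolynomially Small Error at the Analog Speed Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Single-flux-quantum (SFQ) circuits could drive many qubits from one clock, but each clock slot carries only a positive pulse, a negative pulse, or no pulse. Sun et al. recently demonstrated single- and two-qubit gates that encode guiding waveforms in this alphabet. We show that the error of their encoders can in general fall no faster than a power of the number of slots $N$. Here, we remove this limit at no leading-order cost in gate time. For weak pulses on a generic controllable device, an explicit algorithm reproduces any amplitude-limited analog gate with an error smaller than every power of $1/N$, using a vanishing fraction of extra slots. Equally short sequences exist with infidelity $\exp(-N^{\gamma})$ for every $\gamma<1/6$, whatever the number of levels. The clock rate stays fixed, and the proofs include leakage, filters, nonlinear flux response and counter-rotating terms. If one pulse rotates a transmon by $\theta$, these accuracies are reached for $\pi/2$ gates in $(1+o(1))\pi^2/(4\theta)$ slots, which is optimal. The same accuracies hold for controlled-Z (CZ) gates. The results are asymptotic and concern coherent control error.

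## Introduction

Fault-tolerant quantum computing needs many qubits and accurate gates. In superconducting processors, the wiring and heat load of analog control make these requirements hard to meet together. SFQ logic can generate control pulses inside the refrigerator [1], and it saves the most wiring when all qubits share one clock. The pulse area and the allowed pulse times are then fixed, which raises the question of how much accuracy and speed must be given up.

Previous studies have mostly addressed this question numerically. Optimized sequences on a fixed clock [2,3] and pulse trains with optimized ramps [4,5] reach single-qubit fidelities of 99.99% or more. Optimized CZ gates with a tunable coupler exceed 99.9% [6]. Rogers et al. [7] obtain simulated errors near $10^{-7}$, with pulse times tied to the transition periods of each qubit. Sun et al. [8] replaced the search by threshold and integration encoding of a guiding waveform. On a common 25 GHz clock, they report simulated fidelities of 99.99% for single-qubit gates and 99.9% for CZ gates, and they demonstrate both gates experimentally.

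The analytical guarantees known to us at comparable gate times are power laws. They include the half-pulse digitization error [9], sum-up rounding bounds [10] and fixed-order leakage cancellation [7]. Solovay–Kitaev compilation [11], including its inverse-free forms [12,13], reaches arbitrary accuracy, but each level of its recursion multiplies the whole gate time.

In this paper, we show that superpolynomial accuracy costs only an additive, lower-order amount of time. We first round a guiding waveform while tracking its residual at all transition frequencies. We then append pairs of short pulse blocks, and the order within each pair encodes one binary digit of the remaining correction. No block needs an exact inverse, which the free evolution of the device would not supply. We apply the scheme to $R(\varphi,\pi/2)=\exp[-\frac{i\pi}{4}(\cos\varphi\,\sigma_x+\sin\varphi\,\sigma_y)]$ and CZ gates, and prove that recalibrating the encoders of Ref. [8] cannot match it.

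## Device and Scheme

We measure time in clock periods and set $\hbar=1$. The device has finitely many levels and $q$ control lines, with Hamiltonian

$$
H(t)=H_0+H_{\rm d}\big(\theta w(t)\big),\qquad w_\nu(t)=\sum_{k=0}^{N-1}u_{\nu k}\,p_\nu(t-k). \tag{1}
$$

Here $\theta$ is the strength of one pulse. The filtered pulse shape $p_\nu$ vanishes for $t<0$ and obeys $|p_\nu(t)|\le Ce^{-t/\tau}$. The drive term $H_{\rm d}$ is analytic near zero, with $H_{\rm d}(0)=0$. The 64-level qubit–coupler–qubit Hamiltonian of Ref. [8] has this form.

We call $u$ a *guide* if its entries lie in $[-1,1]$, and a *pulse sequence* if they lie in $\{-1,0,1\}$. Its propagator in the interaction picture of $H_0$, taken until the signal has decayed, is $U(u)$. The device, clock and filters are fixed while $\theta\to0$. Constants $c,C>0$ are independent of $\theta$ and may change between occurrences. Norms are operator norms. An error $\|U-G\|\le\epsilon$ implies an average infidelity $1-F_{\rm avg}\le\epsilon^2$ on any computational subspace, including leakage.

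We allow the Hamiltonian to conserve sectors of dimensions $d_j$, provided that $H_{\rm d}$ is traceless in each. For a single sector, this only fixes the global phase. Removing the trace of $H_0$ in each sector leaves $U$ unchanged. Both $U$ and $\Phi=e^{-iH_0}$ then lie in $\mathcal G=\prod_j SU(d_j)$. Let $\mathfrak g$ be its Lie algebra and $D$ its dimension.

A single pulse has propagator $1-i\theta V_{\nu k}+O(\theta^2)$, where

$$
V_{\nu k}=\int p_\nu(t-k)\,e^{iH_0t}\,\partial_\nu H_{\rm d}(0)\,e^{-iH_0t}\,dt=\Phi^{-k}V_{\nu0}\Phi^{k}. \tag{2}
$$

Let $\mathcal V$ be the real span of these matrices. The element $\langle j|V_{\nu k}|l\rangle$ varies as $e^{i\omega_{jl}k}$, where $\omega_{jl}$ is the transition frequency. We call a transition *resolved* if, on some line, its element is nonzero and no other nonzero element has the same factor $e^{i\omega_{jl}}$. We make two assumptions.

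**(A1)** The resolved transitions connect the levels of each sector.

**(A2)** For some $\kappa>0$ and all $0<\xi<1$, every interval of length $C\xi^{-\kappa}$ contains an integer $\Lambda$ with $\|\Phi^\Lambda-1\|\le\xi$.

Distinct exponentials are linearly independent, so $\mathcal V$ contains $\sigma_x$ and $\sigma_y$ for each resolved transition. By (A1), there is an $r$ such that brackets of at most $r$ elements of $i\mathcal V$ span $\mathfrak g$.

Assumption (A2) holds when all transition frequencies are rational multiples of the clock frequency, since $\Phi$ then has finite order. If the energies are rational combinations of free frequency parameters, it holds for almost all parameter values. This follows from the Erdős–Turán–Koksma inequality, because almost every frequency vector is Diophantine [14].

**Theorem 1.** *Assume (A1) and (A2), and fix $A>0$. There are constants $a,c,C>0$ such that the following holds for all small $\theta$. Let $u$ be a guide of length $N\le A/\theta$, let $G\in\mathcal G$, and put $\rho=\|U(u)-G\|$.*

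*(a) A deterministic algorithm returns a pulse sequence $s$ of length at most*

$$
N+C(\rho+\theta)^a/\theta \tag{3}
$$

*with $\|U(s)-G\|\le\exp\big(-e^{c\sqrt{\log(1/\theta)}}\big)$. It uses $O(1/\theta)$ matrix operations and one-slot propagations.*

*(b) Suppose also that every nonzero transition frequency is an irrational multiple of the clock frequency. For each $0<\gamma<1/6$, there is a pulse sequence with $\|U(s)-G\|\le\exp(-\theta^{-\gamma})$ whose length obeys Eq. (3), with constants depending on $\gamma$.*

Both errors are smaller than every power of $\theta$. The gate time is also optimal to leading order. For fixed $G\ne1$, let $N_{\rm an}$ be the length of the shortest guide with error at most $\sqrt\theta$. Equation (4) and Lemma 2 below show that $N_{\rm an}$ is of order $1/\theta$. Every pulse sequence is a guide, so no shorter sequence attains even this error. Theorem 1 attains its much smaller errors in $(1+o(1))N_{\rm an}$ slots.

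*Basic estimates.* Let $K_u(t)$ be the interaction-picture Hamiltonian. For $N=O(1/\theta)$,

$$
\int_0^tK_u=\theta\sum_{\nu,\,k\le t}u_{\nu k}V_{\nu k}+O(\theta),\qquad \int_0^\infty\|K_u\|=O(\theta N). \tag{4}
$$

The remainder comes from unfinished pulse tails, which contribute $O(\theta)$, and from the nonlinear part of $H_{\rm d}$, which contributes $O(\theta^2N)$.

For any two Hamiltonians, integrating $\frac{d}{dt}(U_2^\dagger U_1)=-iU_2^\dagger(K_1-K_2)U_1$ by parts gives [15]

$$
\|U_1-U_2\|\le\sup_t\Big\|\int_0^t(K_1-K_2)\Big\|\,\Big[1+\int\big(\|K_1\|+\|K_2\|\big)\Big]. \tag{5}
$$

A *block* is a pulse sequence ending in $m=\lceil\theta^{-1/6}\rceil$ empty slots. Delaying a block by $k$ slots changes its propagator to $\Phi^{-k}U\Phi^k$. If the pulse tails were cut off after $m$ slots, the propagators of successive blocks would multiply exactly. Over $O(1/\theta)$ slots, this cutoff makes a total difference $O(e^{-m/\tau})$. That is negligible against both errors in Theorem 1, so we treat concatenation as exact.

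*Rounding the guide.* The integration encoder of Ref. [8] keeps the accumulated pulse area close to that of the guide. Algorithm 1 does this at all transition frequencies at once, using the vector-balancing method of Beck and Fiala and of Bárány and Grinberg [16].

> **Algorithm 1. Rounding of a guide $u$**
> 1. Set $x=u$. Scan its entries in time order, and list those that are not integers.
> 2. Whenever the list has $D+1$ entries, find a nonzero real $z$ supported on it with $\sum z_{\nu k}V_{\nu k}=0$.
> 3. Move $x$ along $z$ until a listed entry first becomes an integer. Remove all integer entries from the list and continue the scan.
> 4. At the end, round the remaining entries and return $s=x$.

**Lemma 1.** *For $N=O(1/\theta)$, Algorithm 1 takes $O(N)$ operations and gives $\|U(s)-U(u)\|=O(\theta)$.*

*Proof.* The sum of $(x_{\nu k}-u_{\nu k})V_{\nu k}$ over the scanned entries is zero throughout the scan. Once a slot has been scanned, at most $D$ of the entries up to that slot ever change again, each by at most one. Hence every partial sum of $(s_{\nu k}-u_{\nu k})V_{\nu k}$ is $O(1)$. Equations (4) and (5) give the claim. ∎

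*Short blocks.* A small unitary in any direction can be produced in a small fraction of the gate time.

**Lemma 2.** *There are constants $C_1,C_2$ with the following property. If $\xi\ge\sqrt\theta$ and $g\in\mathcal G$ obeys $\|g-1\|\le\xi$, then $g$ is within $\delta_0=C_1\theta$ of the propagator of a block of length at most $C_2\xi^{1/r}/\theta$. The block may start at any prescribed slot, and it is computed in a number of operations linear in this length bound.*

*Proof.* We may assume $\xi\le2$. We use the ball–box construction of sub-Riemannian geometry [17]. Choose a basis $Y_1,\dots,Y_D$ of $\mathfrak g$ consisting of brackets of at most $r$ elements of $i\mathcal V$. If $Y_l$ has $j$ entries, the corresponding nested group commutator has the form $b_l(x)=\exp[x^jY_l+O(x^{j+1})]$.

The curve equal to $b_l(t^{1/j})$ for $t\ge0$ and to $b_l(|t|^{1/j})^{-1}$ for $t<0$ is continuously differentiable, with tangent $Y_l$ at zero. The inverse function theorem, applied to the product of these $D$ curves, gives

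$$
g=\prod_j e^{-iX_j},\qquad X_j\in\mathcal V,\qquad \|X_j\|=O(\xi^{1/r}),
$$

with a bounded number of factors. The contraction iteration in that theorem reaches accuracy $\theta$ in $O(\log(1/\theta))$ steps. If $g$ is far from the identity, we first split it into a bounded number of small factors.

By the Cayley–Hamilton theorem for conjugation by $\Phi$, the matrices $V_{\nu k}$ from any $D$ consecutive slots span $\mathcal V$. The expansion coefficients are uniformly bounded because conjugation is an isometry. With $n=\lceil C\xi^{1/r}/\theta\rceil$, we can therefore write $X_j/n=\theta\sum u_{\nu k}V_{\nu k}$, with $|u_{\nu k}|\le1$, on each of $n$ successive groups of $D$ slots.

Compare this guide with the Hamiltonian that equals $X_j/(nD)$ on those slots. Equations (4) and (5) bound the error by $O(\theta)$. Now apply Lemma 1 and append $m$ empty slots, noting that $m\le\xi^{1/r}/\theta$. ∎

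*Encoding digits in the order of blocks.* Lemmas 1 and 2 stop at the resolution of one pulse. To go below it, we use the laboratory propagator $\Phi^LU$ of a block of length $L$. Laboratory propagators multiply under concatenation and do not depend on where a block is placed.

A $(\xi,\delta,L)$ *encoder* takes any $g\in\mathcal G$ with $\|g-1\|\le\xi$ and returns a block of length exactly $L$ whose laboratory propagator is within $\delta$ of $g$. Algorithm 2 turns such an encoder into a more accurate one. It follows the Solovay–Kitaev pattern [11], but replaces the group commutator by a choice between the products $PQ$ and $QP$. Comparisons of such products go back to Mal'cev's semigroup identities [18].

Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, there is a basis of $\mathfrak g$ of the form $[A_l,B_l]$, $l=1,\dots,D$. Fix $M$ so that elements of norm at most 2 have coordinates in $[-M/2,M/2]$. Put $J=\lceil\log_2\delta^{-1/2}\rceil$ and $t_j=(M\delta2^{-j})^{1/2}$ for $j=1,\dots,J$.

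> **Algorithm 2. Order encoding of a target $g$**
> 1. Use the given encoder to obtain blocks $P_{lj}\approx e^{t_jA_l}$ and $Q_{lj}\approx e^{t_jB_l}$.
> 2. For bits $z_{lj}$, let $W(z)$ be the product, in a fixed order of the pairs $(l,j)$, of $P_{lj}Q_{lj}$ if $z_{lj}=1$ and $Q_{lj}P_{lj}$ if $z_{lj}=0$.
> 3. Let $W_0$ be this product when all $z_{l1}=1$ and the other bits vanish. Obtain a block $Z\approx gW_0^{-1}$.
> 4. Write $Z^{-1}gW_0^{-1}=e^x$ with $x=\sum_lx_l[A_l,B_l]$.
> 5. Set $z_{l1},\dots,z_{lJ}$ to the first $J$ binary digits of $\frac12+x_l/(M\delta)$, writing $1=0.11\ldots$. Return $ZW(z)$.

**Lemma 3.** *For small $\delta$ and $\xi>C\sqrt\delta$, Algorithm 2 turns a $(\xi,\delta,L)$ encoder into a $(\xi-C\sqrt\delta,\;C\delta^{3/2},\;(1+2DJ)L)$ encoder.*

*Proof.* We have $t_j\ge\delta$ and $\sum_jt_j=O(\sqrt\delta)$. Also, $P_{lj}=1+t_jA_l+O(\delta)$ and $Q_{lj}=1+t_jB_l+O(\delta)$. Thus every partial product in $W(z)$ is $1+O(\sqrt\delta)$, and all calls to the given encoder are within its range. Moreover,

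$$
P_{lj}Q_{lj}-Q_{lj}P_{lj}=t_j^2[A_l,B_l]+O(t_j\delta).
$$

Changing the bits one at a time and summing gives

$$
W(z)=W_0+M\delta\sum_l\Big(\sum_jz_{lj}2^{-j}-\frac12\Big)[A_l,B_l]+O(\delta^{3/2}). \tag{6}
$$

Step 3 ensures $\|x\|\le2\delta$, so the numbers expanded in step 5 lie in $[0,1]$. Since $2^{-J}\le\sqrt\delta$, Eq. (6) gives

$$
W(z)=W_0+x+O(\delta^{3/2})=e^xW_0+O(\delta^{3/2}).
$$

Multiplying by $Z$ yields $g+O(\delta^{3/2})$. The output contains $1+2DJ$ blocks of length $L$. ∎

*Proof of Theorem 1(a).* Let $\epsilon$ be the claimed error and put $\xi=\theta^{1/(\kappa+3)}$. Then $\sqrt\theta\ll\xi$ and $\xi^{-\kappa}\ll\xi^{1/r}/\theta$. By (A2), a scan finds an integer $\Lambda=O(\xi^{1/r}/\theta)$ with $\Lambda\ge C_2(3\xi)^{1/r}/\theta$ and $\|\Phi^\Lambda-1\|\le\xi$. Applying Lemma 2 to $\Phi^{-\Lambda}g$ and padding with empty slots gives a $(2\xi,\delta_0,\Lambda)$ encoder.

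Iterate Lemma 3 until the error is at most $\epsilon/2$. The range shrinks by only $O(\sqrt\theta)$ in total. There are $O(\log\log(1/\epsilon))$ iterations, and each multiplies the length by $O(\log(1/\epsilon))$. We obtain a $(\xi,\epsilon/2,L)$ encoder with

$$
L/\Lambda\le\exp\big[C(\log\log(1/\epsilon))^2\big]=\theta^{-Cc^2}\le\xi^{-1/(2r)},
$$

if the constant $c$ in the theorem is small enough. Hence $L=O(\xi^{1/(2r)}/\theta)$. In the interaction picture, this encoder covers the ball of radius $\xi$ around $g_0=\Phi^{-L}$, whatever its starting slot. Since $L$ is a multiple of $\Lambda$, we have $\|g_0-1\|\le\xi L/\Lambda\le\sqrt\xi$.

The final sequence has three parts. The first is the rounded guide followed by $m$ empty slots, with propagator $U_1$. The second is a block from Lemma 2 whose propagator $U_2$ is within $\delta_0$ of $g_0^{-1}GU_1^{-1}$. This target is within $\rho+2\sqrt\xi$ of the identity, so the block has length $O((\rho+\sqrt\xi)^{1/r}/\theta)$. The remaining correction $GU_1^{-1}U_2^{-1}$ is within $\delta_0<\xi$ of $g_0$, and the encoder supplies it as the third part.

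The three lengths add up to Eq. (3) for some $a>0$. Every block computed in the recursion appears once in the output, so the operation count is $O(1/\theta)$. ∎

*A further stage of isolated pulses.* For part (b), we show that products of random single pulses fill a small ball very densely. The passage from commutator estimates to spectral gaps, and from gaps to inverse-free approximation, follows Refs. [19,20]. Gaps restricted to high representations, for elements near the identity with algebraic entries, were studied in Ref. [21]. Here we need a gap with explicit dependence on $\theta$ and no algebraicity assumption.

**Lemma 4.** *Under the assumptions of Theorem 1(b), put $\epsilon=\exp(-\theta^{-\gamma})$. There are constants $a',b>0$ such that, for small $\theta$, some $g_0\in\mathcal G$ with $\|g_0-1\|\le\theta^{1/6}$ has the following property. Every element within $c\theta^b$ of $g_0$ is within $\epsilon$ of the propagator of a block of length $O(\theta^{a'-1})$.*

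*Proof.* Put $\beta=\min(1/12,\,1/6-\gamma)$. A *word* is a product of single-pulse propagators and their inverses. Words serve only to prove an estimate and are never played.

*Step 1: fractions of a pulse.* By recurrence, choose an integer $k_0\ge1$ such that the map $T(X)=X-\Phi^{-k_0}X\Phi^{k_0}$ has norm at most $2^{-1/\beta}$. By the irrationality assumption, $\mathcal V'=T\mathcal V$ is the part of $\mathcal V$ at nonzero frequencies, and $T$ is invertible on it.

Integer combinations of the $TV_{\nu k}$ with $k\ge0$ are dense in $\mathcal V'$. Otherwise, a nonzero linear functional on $\mathcal V'$ would take integer values on all of them. For each $\nu$, these values form a bounded integer sequence obeying a linear recurrence, so they are eventually periodic. They are also a sum of exponentials whose frequencies are irrational multiples of $2\pi$. They must therefore vanish, which is a contradiction.

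By compactness, the unit ball $\mathcal B$ of $\mathcal V'$ is covered by finitely many translates of $T\mathcal B$ by such combinations. Iterating this covering writes any $X\in\mathcal B$ as

$$
X=\sum_{i<j}T^iS_i+T^jX',\qquad X'\in\mathcal B,
$$

with the $S_i$ drawn from that finite set. For $j=\lceil\beta\log_2(1/\theta)\rceil$, the remainder has norm at most $\theta$. The sum consists of $O(2^j)=O(\theta^{-\beta})$ terms $\pm V_{\nu k}$, all in the first $\ell=O(\log(1/\theta))$ slots. The corresponding word equals

$$
1-i\theta X+O(\theta^{2-2\beta}). \tag{7}
$$

*Step 2: all directions and scales.* For each pair of levels in a sector, consider the triple $(E_1,E_2,E_3)=-\frac i2(\sigma_x,\sigma_y,\sigma_z)$. Its members have norm $1/2$ and obey $[E_1,E_2]=E_3$ cyclically. Together, the triples span $\mathfrak g$.

Say that $g$ realizes $tE$ with accuracy $\zeta$ if $\|g-1-tE\|\le\zeta t$. Suppose that $g$ and $h$ realize $tE_1$ and $t'E_2$ with accuracy $\zeta$. The identity

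$$
ghg^{-1}h^{-1}=1+(gh-hg)g^{-1}h^{-1}
$$

shows that their commutator realizes $tt'E_3$ with accuracy $2\zeta+2\zeta^2+O(t+t')$. This is at most $3\zeta$ when $t,t'\le\theta$ and $\theta^{1/3}\le\zeta\ll1$.

By Eq. (7), $tE_1$ and $tE_2$ of each resolved transition are realized with accuracy $O(\theta^{1/3})$ for $t=\theta^y$, $y\in[1,3/2]$. Brackets of these generators for the level pairs $(j,l)$ and $(l,n)$ give half the generators $E_1,E_2$ for $(j,n)$. By (A1), boundedly many commutators thus realize each member of each triple over some fixed interval of exponents $y$ of positive length.

Commuting a member twice with a partner in its triple returns the same member and adds twice the partner's interval to its own. On repetition, the resulting intervals grow and eventually overlap. Hence there is a fixed $b\ge1$ such that every $tE$ with $t\in[\theta^{2b},\theta^b]$ is realized with accuracy $O(\theta^{1/3})$ by a word of $O(\theta^{-\beta})$ factors.

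Any $t\in[\epsilon^3,\theta^b]$ has the form $t_0^{2^j}$, with $t_0\in[\theta^{2b},\theta^b]$ and $2^j=O(\theta^{-\gamma})$. A further $j$ rounds of commutators realize $tE$ with

$$
O(4^j\theta^{-\beta})=O(\theta^{-2\gamma-\beta}) \tag{8}
$$

factors. The accuracy is $O(3^j\theta^{1/3})=o(1)$, because $\gamma\log_23<1/3$.

*Step 3: a spectral gap.* Consider a random block of length $\ell+m$, chosen uniformly from the empty block and the $q\ell$ blocks with one positive pulse in the first $\ell$ slots. Let $\mu$ be the law of its propagator. Let $\Pi$ be an irreducible unitary representation of $\mathcal G$ with Casimir eigenvalue $\lambda^2$, where $\theta^{-b}\le\lambda\le\epsilon^{-2}$. Its generators obey $\|d\Pi(X)\|\le C\lambda\|X\|$.

Write $\Pi(\mu)$ for the average of $\Pi$ over $\mu$. Put $\eta=1-\|\Pi(\mu)\|^2$, and take a unit vector $v$ attaining this norm. The variance of the random vector $\Pi(g)v$ is $\eta$. The identity is one of the $q\ell+1$ equally likely outcomes, so each single pulse moves $v$ by at most $2\sqrt{(q\ell+1)\eta}$. The displacement $\|\Pi(g)v-v\|$ is unchanged by inversion and subadditive under products.

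On the other hand, the triples span $\mathfrak g$, so the Casimir identity gives a member $E$ with $\|d\Pi(E)v\|\ge c\lambda$. If $t$ is a small constant times $1/\lambda$, Taylor's theorem shows that $e^{tE}$ moves $v$ by at least a positive constant. The word from Step 2 does so too, since its image under $\Pi$ differs from that of $e^{tE}$ by $o(1)$. Equation (8) now gives

$$
\eta\ge c\,\theta^{4\gamma+2\beta}/\ell. \tag{9}
$$

*Step 4: filling a ball.* Concatenate $n=\lceil\theta^{-5\gamma-3\beta}\rceil$ independent random blocks. Delays conjugate $\mu$ and do not change $\|\Pi(\mu)\|$. Let $f$ be the law of the product, convolved with a smooth probability density $\psi$ supported within $\epsilon$ of the identity. Densities refer to normalized Haar measure. Taking $\psi$ to be a rescaled bump function and integrating by parts gives $\|\Pi(\psi)\|\le C(\lambda\epsilon)^{-2D-2}$.

In the Peter–Weyl expansion of $f$, the term for $\Pi$ is bounded pointwise by $(\dim\Pi)^2\|\Pi(f)\|$. By Weyl's law, the sum of $(\dim\Pi)^2$ up to $\lambda$ is $O(\lambda^D)$. The terms with $\lambda>\epsilon^{-2}$ have $\|\Pi(f)\|\le C\lambda^{-D-1}$ and contribute $O(\epsilon^2)$. By Eq. (9), those with $\theta^{-b}\le\lambda\le\epsilon^{-2}$ contribute at most

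$$
C\epsilon^{-2D}\exp(-c\,\theta^{-\gamma-\beta}/\ell)=o(1).
$$

Thus $|f-f_0|\le1/4$, where the real function $f_0$ contains only the terms with $\lambda<\theta^{-b}$.

The function $f_0$ has mean one and is at least $-1/4$. It therefore attains its supremum norm, which is at least one, as a maximum at some $g_0$. Along unit-speed one-parameter subgroups, $f_0$ has frequencies $O(\theta^{-b})$. Bernstein's inequality bounds its derivative by $C\theta^{-b}f_0(g_0)$. Hence $f_0\ge1/2$, and so $f>0$, within $c\theta^b$ of $g_0$.

Every point where $f>0$ is within $\epsilon$ of a possible product. In particular, $\|g_0-1\|=O(n\theta)$. Since $5\gamma+3\beta<5/6$, this is below $\theta^{1/6}$, and the length $n(\ell+m)$ is $O(\theta^{a'-1})$ for some $a'>0$. ∎

*Proof of Theorem 1(b).* Let $k$ be the length bound of part (a), rounded up, for initial error $\rho+\theta^{1/6}$. Put $g_1=\Phi^{-k}g_0\Phi^k$. Apply part (a) to the target $g_1^{-1}G$, and pad the result to $k$ slots. Its error is $o(\theta^b)$, so the remaining correction lies within $c\theta^b$ of $g_1$. A block from Lemma 4, delayed by $k$ slots, supplies this correction to within $\epsilon$. Starting with a slightly larger $\gamma$ absorbs the pulse-tail error. ∎

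## Single-Qubit Gates

*Construction.* Consider a transmon with any fixed number of levels and energies $j\omega-j(j-1)\alpha/2$. One line couples neighboring levels. We assume that these transition frequencies are distinct, lie in $(0,\pi)$, and are passed by the filter. They are then all resolved, so (A1) holds. We normalize $\langle1|V_k|0\rangle=\frac12e^{i(\omega k+\chi)}$, which makes $\theta$ the rotation angle of one pulse.

**Theorem 2.** *For almost every such $(\omega,\alpha)$, every $\gamma<1/6$ and every phase $\varphi$, there is a pulse sequence for $R(\varphi,\pi/2)$ with*

$$
N=(1+o(1))\frac{\pi^2}{4\theta},\qquad 1-F_{\rm avg}\le\exp(-N^\gamma). \tag{10}
$$

*The algorithm of Theorem 1(a) attains this length with infidelity smaller than every power of $1/N$. No guide or pulse sequence whose infidelity tends to zero can have a smaller leading constant.*

*Proof.* For almost every $(\omega,\alpha)$, (A2) holds and $\omega,\alpha,2\pi$ are rationally independent. Take $u_k=\operatorname{sgn}\cos(\omega k+\chi-\varphi)$. By Weyl equidistribution, the average of $u_k\langle1|V_k|0\rangle$ tends to $e^{i\varphi}/\pi$, and the averages on the other transitions tend to zero. The convergence is uniform in $\varphi$. For $N=\lceil\pi^2/(4\theta)\rceil$, Eqs. (4) and (5) give $U(u)=R(\varphi,\pi/2)\oplus1+o(1)$. Theorem 1, used with a slightly larger $\gamma$, gives the upper bounds.

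For the lower bound, cut any guide into stretches of $n=\lceil\theta^{-1/2}\rceil$ slots. The propagator over one stretch is $1-i\theta\sum u_kV_k+O(\theta)$. It moves $|0\rangle$ through a Fubini–Study angle of at most

$$
\frac\theta2\max_y\sum_k|\cos(\omega k-y)|+O(\theta)=(1+o(1))\frac{n\theta}{\pi}.
$$

By unitary invariance and the triangle inequality, the sum of these angles bounds the angle for the whole gate. The target moves $|0\rangle$ through $\pi/4$, so $N\theta/\pi\ge\pi/4-o(1)$. ∎

With the qubit frequency and anharmonicity simulated in Ref. [8], the transitions of this model lie at 5.5175, 5.2929 and 5.0682 GHz for four levels. They satisfy (A1) with the 25 GHz clock and the 2–8 GHz filter used there. If the quoted decimal parameters are taken as exact, (A2) also holds, and Theorem 1(a) applies. The guide $u_k=\cos(\omega k+\chi-\varphi)$ with $N=\lceil\pi/\theta\rceil$ then has $\rho=O(\theta)$, since all nonresonant terms in Eq. (4) are bounded geometric sums.

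*Comparison.* The threshold encoder of Ref. [8] emits a pulse whenever a sampled sinusoid lies above a positive threshold or below a negative one. It produces too few distinct sequences to reach Eq. (10).

**Proposition 1.** *For sequences of at most $N$ slots, the worst infidelity over $\varphi$ is at least:*

*(i) $cN^{-2}$ for threshold encoding in which only the guiding phase is varied, as in Ref. [8];*

*(ii) $cN^{-C}$ if all parameters of that encoder are reoptimized for each $\varphi$;*

*(iii) $c\,9^{-N}$ for any encoder.*

*Proof.* The average fidelity equals the mean over the six cardinal states. An infidelity of at most $\epsilon^2$ therefore places $U|0\rangle$ within an angle $O(\epsilon)$ of $R(\varphi,\pi/2)|0\rangle$. One sequence can thus serve only a set of phases of measure $O(\epsilon)$. A family of $\mathcal N$ sequences has worst infidelity at least $c/\mathcal N^2$.

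In case (i), each sample meets the thresholds at no more than four phases, so $\mathcal N=O(N)$. In case (iii), $\mathcal N\le3^N$.

In case (ii), the samples $c_1\cos\Omega k+c_2\sin\Omega k$ are polynomials of degree at most $N$ in $c_1,c_2,\cos\Omega,\sin\Omega$. The output is fixed by its length and the signs of $2N$ polynomials in these variables and the two thresholds. A list of $n$ polynomials of degree at most $d$ in a fixed number $v$ of variables has $O((nd)^v)$ sign patterns [22]. Hence $\mathcal N=N^{O(1)}$. ∎

The best attainable infidelity at the speed limit thus lies between $c\,9^{-N}$ and $\exp(-N^{1/6-o(1)})$.

## CZ Gate

*Construction.* First consider two transmons whose exchange coupling is modulated by a single coupler line. The drive is $H_{\rm d}(x)=h(x)(a_1^\dagger a_2+a_1a_2^\dagger)$, with $h(0)=0$ and $h'(0)\ne0$. The relevant sectors are $\{|00\rangle\}$, $\{|01\rangle,|10\rangle\}$ and $\{|11\rangle,|02\rangle,|20\rangle\}$.

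We assume that the three driven transitions have distinct absolute frequencies in $(0,\pi)$ and are passed by the filter. Then (A1) holds. Let $\theta$ be the rotation angle of one pulse on $|11\rangle\leftrightarrow|02\rangle$, and let $\omega$ be the frequency of that transition.

**Theorem 3.** *For almost all such detunings and anharmonicities, and every $\gamma<1/6$, there is a CZ pulse sequence with*

$$
N=(1+o(1))\frac{\pi^2}{\theta},\qquad 1-F_{\rm avg}\le\exp(-N^\gamma). \tag{11}
$$

*The algorithm of Theorem 1(a) attains this length with infidelity smaller than every power of $1/N$. No single-qubit phase compensation is needed in the rotating frame.*

*Proof.* For almost all parameters, the assumptions of Theorem 1(b) hold, and $\omega,\omega',2\pi$ are rationally independent for each of the two other driven frequencies $\omega'$. Take $u_k=\operatorname{sgn}\cos\omega k$ for $\lceil\pi^2/\theta\rceil$ slots. The averaging used for Theorem 2 shows that $U(u)$ tends to a $2\pi$ rotation on $|11\rangle\leftrightarrow|02\rangle$. This rotation is $-1$ on those two states and $+1$ on the others. It belongs to $\mathcal G$ and restricts to CZ, so Theorem 1 applies. ∎

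Theorem 1 also covers the full qubit–coupler–qubit model whenever its lines and spectrum satisfy the stated assumptions. Suppose that the static $ZZ$ coupling is tuned to zero. Suppose also that the coupler line drives $|11\rangle\leftrightarrow|02\rangle$ at $\omega\in(0,\pi)$, and that no other transition involving $|02\rangle$ or a computational state lies at $\pm\omega$ modulo $2\pi$. By Eqs. (4) and (5), the guide $u_k=\cos\omega k$ of length $\lceil4\pi/\theta\rceil$ is within $O(\theta)$ of a unitary that restricts to CZ. Theorem 1 then gives the same accuracies in $(1+o(1))4\pi/\theta$ slots. Reference [8] does not list the circuit parameters needed to check these conditions for its device.

*Comparison.* The CZ encoder of Ref. [8] integrates a sinusoid with a trapezoidal envelope. When the accumulated area reaches a threshold $\pm T$, it emits a pulse and subtracts an area $\pm S_{\rm p}$. A single target could be met accidentally at special pulse strengths, so the lower bound concerns typical $\theta$.

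**Proposition 2.** *Fix $A>0$ and either device model above. For all $\theta\in[\theta_1,2\theta_1]$ outside a fraction $O(\theta_1)$ of this interval, every output of that encoder with at most $A/\theta_1$ slots has CZ infidelity at least $\theta_1^C$. This holds for all encoder parameters and all single-qubit phase compensations.*

*Proof.* Put $N=\lfloor A/\theta_1\rfloor$. On each of the three pieces of the envelope, the integral of the waveform up to slot $k$ has the form

$$
I_k=c_0+(c_1+c_2k)\cos\Omega k+(c_3+c_4k)\sin\Omega k.
$$

There are $O(N^3)$ ways to choose the length and assign slots to pieces. For each choice, the output is fixed by the signs of $I_k-jS_{\rm p}\pm T$ with $|j|\le N$. These are $O(N^2)$ polynomials of degree $O(N)$ in boundedly many variables. By Ref. [22], there are $\mathcal N=N^{O(1)}$ possible outputs.

For one output, write $U_x=\langle x|U|x\rangle$ and define

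$$
f(\theta)=\tfrac12(U_{00}U_{11}+U_{01}U_{10}).
$$

This quantity vanishes for CZ with any local phases. An infidelity $\epsilon^2$ puts the four diagonal elements within $O(\epsilon)$ of their targets, up to a global phase, and so forces $|f|=O(\epsilon)$. Also, $f(0)=1$. By the Dyson series, $f$ is holomorphic for $|\theta|\le4e\theta_1$ and bounded there by a constant independent of the sequence.

Cartan's estimate [23] applies to any holomorphic function with $f(0)=1$ and $|f|\le M$ on a disk of radius $2eR$. For small $\eta$, it gives $|f|\ge(c\eta)^{\log M}$ on the disk of radius $R$, outside disks whose radii sum to at most $\eta R$. Take $R=2\theta_1$ and $\eta=\theta_1/\mathcal N$. The union of the exceptional sets over all outputs has relative length $O(\theta_1)$. Outside it, every $|f|$ is at least a fixed power of $\theta_1$. ∎

## Conclusion

This paper shows that, for weak pulses on a generic controllable device, three pulse values on a fixed common clock give the same leading-order gate time as continuous amplitudes in the same range. At that gate time, an explicit encoder makes the coherent error smaller than every power of $1/N$, and sequences with infidelity $\exp(-N^{1/6-o(1)})$ exist. The threshold and integration encoders of Ref. [8] are limited to power laws. The improvement holds for both $R(\varphi,\pi/2)$ and CZ gates, and hence for a universal gate set.

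The constants depend on the device and have not been evaluated, so we do not claim a numerical fidelity at the 40 ns and 100 ns operating points of Ref. [8]. The analysis assumes a known Hamiltonian and does not address decoherence or clock jitter. It remains open whether the stretched-exponential sequences can be found efficiently, and whether the exponent $1/6$ can be raised to the counting limit of one.
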